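# The Universality Class of the Gaussian in Soliton Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** For nonlinear wave equations with polynomial dispersion, we prove that a soliton formed from steep initial data has its exponential tail cut off by an error function, provided the dispersion relation satisfies a sign condition. For equations of order at most five the condition is also necessary. Kawahara solitons violate it once their speed reaches 21/100. For generalized KdV equations, integrable or not, we obtain a uniform formula with error bounds for the whole tail.

---

A travelling wave that grows out of localized data needs time to build its exponential tail. For reaction-diffusion fronts the tail ends at a diffusively spreading precursor [1,2]. Kessler and Schiff [3] carried this picture over to solitons. They argued that the tail of a KdV soliton of speed $c$ is cut off by an *erfc* factor at $x=3ct$, and that a Gaussian cutoff occurs in a much wider class of equations, which they did not delimit. Their argument drops the nonlinear term and inserts the soliton as a boundary condition. For KdV they checked it against the leading term of the inverse scattering solution.

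The rigorous theory known to us does not resolve this region, where the solution has size $\exp(-2c^{3/2}t)$. The KdV asymptotics of [4] have errors that are powers of $t$. The stability theorems give convergence with weights $e^{ax}$, $a<\sqrt{c/3}$ [5], or locally in the energy space [6,7]. The decay estimates of [8,9] are upper bounds. The closest nonlinear analysis concerns the region ahead of the pulled Fisher–KPP front [10], where no precursor separates from the wave at positive speed. Does the cutoff survive the nonlinearity, and for which equations?

We consider

$$u_t=\Omega(-\partial_x)u+P(-\partial_x)f(u).\tag{1}$$

Here $\Omega$ and $P$ are real polynomials, $\deg P\le1$, $f\in C^2$, and $f(0)=f'(0)=0$. We assume that, locally uniformly in $a>0$,

$$\operatorname{Re}\Omega(a+ik)\le C-\delta k^2\qquad(k\in\mathbb R).\tag{2}$$

Throughout, $C,\delta,\gamma$ denote positive constants that may change. The generalized KdV (gKdV) equation has $\Omega=\lambda^3$ and $P=\lambda$. Reaction-diffusion equations have $\Omega=\lambda^2+\text{const}$ and $P=1$.

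Write $\|g\|_a=\|e^{ax}g\|_{L^2}$ and $|g|_a=\sup e^{ax}|g|$. A *solution* is a bounded continuous weak solution on $t\ge0$ for which $\|u(t)\|_a$ is locally bounded in $t$ whenever $\|u_0\|_a<\infty$. The last property holds for $H^1$ solutions of gKdV and $H^2$ solutions of the Kawahara equation below, by Kato's energy estimate [8] with the weights $e^{2ax}/(1+\epsilon e^{2ax})$.

Let $Q(x-ct)$ be a solution with $e^{\kappa\xi}Q(\xi)\to A\ne0$ as $\xi\to+\infty$, where $\kappa>0$. Then $\Omega(\kappa)=c\kappa$. We assume that $c^*:=\Omega'(\kappa)>c$. We say that $u$ *forms* $Q$ if $u(ct+\xi,t)\to Q(\xi)$ uniformly on each half-line $\xi\ge-R$. No rate is required, and any number of slower waves may follow behind.

**Theorem 1.** *Let $u$ form $Q$, with $e^{\kappa x}u_0(x)\to0$ as $x\to+\infty$.*

*(a) If $\Omega''(\kappa)>0$ and $\operatorname{Re}\Omega(\kappa+ik)<\Omega(\kappa)$ for all real $k\ne0$, then*

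$$\sup_x\,e^{\kappa(x-ct)}\left|u(x,t)-Q(x-ct)\,\tfrac12\operatorname{erfc}\frac{x-c^*t}{\sqrt{2\Omega''(\kappa)t}}\right|\longrightarrow0.\tag{3}$$

*(b) If $\Omega''(\kappa)\le0$, there is no monotone cutoff: (3) fails with $\frac12\operatorname{erfc}$ replaced by any family of monotone functions $\chi_t:\mathbb R\to[0,1]$. If $\Omega''(\kappa)<0$, then $\sup_xe^{\kappa(x-ct)}|u|$ is unbounded as $t\to\infty$.*

*In particular, when $\deg\Omega\le5$ the Gaussian cutoff occurs if and only if $\Omega''(\kappa)>0$.*

The hypothesis on $u_0$ cannot be weakened to $O(e^{-\kappa x})$, as $u_0=Q$ shows.

Both alternatives occur in the Kawahara equation

$$u_t+uu_x+u_{xxx}-u_{xxxxx}=0.\tag{4}$$

For $0<c<1/4$ it has a positive even soliton $Q$ [11], with $\kappa^2=\frac12(1-\sqrt{1-4c})$.

**Theorem 2.** *Each of these solitons is formed from some smooth compactly supported data, arbitrarily close to it in $H^2$. For any compactly supported data that form it, (3) holds if $c<21/100$, and there is no monotone cutoff if $c\ge21/100$. For $c>21/100$,*

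$$\lim_{t\to\infty}\frac1t\log\sup_xe^{\kappa(x-ct)}|u(x,t)|=\frac{\kappa(10\kappa^2-3)^2}{20}.\tag{5}$$

The well-known $\operatorname{sech}^4$ soliton of (4) has $c=36/169>21/100$, so it has no Gaussian cutoff. A similar change of sign occurs for fronts of the extended Fisher–Kolmogorov equation [12].

For gKdV we can describe the entire tail, and we need not assume that the phase converges. Let $Q_c$ be the positive even decaying solution of $Q''+f(Q)=cQ$, so that $\kappa=\sqrt c$. Assume that $\log Q_c$ is concave and $\frac{d}{dc}\int Q_c^2\ne0$. This covers $f=u^p$ for every integer $p\ge2$ except $p=5$.

**Theorem 3.** *Let $u$ solve gKdV with $u_0=0$ on $x>0$. Suppose that for some $\beta<c$ and some $\rho\in C^1$ with $\rho'\to c$,*

$$\sup_{x\ge\beta t}|u(x,t)-Q_c(x-\rho(t))|\to0.\tag{6}$$

*Then $x_0=\lim(\rho(t)-ct)$ exists, so $u$ forms $Q=Q_c(\cdot-x_0)$. The limit*

$$B(\lambda)=\lim_{t\to\infty}e^{-\lambda^3t}\int e^{\lambda x}u(x,t)\,dx\qquad(\lambda>\kappa)$$

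*exists. For some $\delta_0>0$ it continues analytically to a neighbourhood of $[\kappa-\delta_0,\infty)$, apart from a simple pole at $\kappa$ with residue $A$. Put*

$$a=\sqrt{\frac{x}{3t}},\qquad \zeta=(a-\kappa)\sqrt{(2a+\kappa)t},\qquad D(a)=\frac{B(a)}A-\frac1{a-\kappa}\sqrt{\frac{3a}{2a+\kappa}}.$$

*Then $D$ is analytic at $\kappa$, and uniformly for $t\ge1$ and $a\ge\kappa-\delta_0$,*

$$u=Ae^{-\kappa(x-ct)}\left\{\tfrac12\operatorname{erfc}\zeta+\frac{e^{-\zeta^2}}{\sqrt{12\pi at}}\left[D(a)+O\!\left(\frac1{a^4t}\right)\right]\right\}.\tag{7}$$

*On the rest of the half-line $x\ge ct$, $u=Q(x-ct)\,(1+O(e^{-\gamma t}))$.*

We first establish the cutoff and then find where it fails. Next we prove Theorem 3 in two steps and apply it to soliton trains. Finally we identify $B$ with the reflection coefficient in the case of KdV.

***Soliton Tails —*** We work in the frame $\xi=x-ct$ and set

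$$\sigma(\lambda)=\Omega(\lambda)-c\lambda,\qquad w=\sigma'(\kappa)=c^*-c,\qquad m(a)=\max_k\operatorname{Re}\sigma(a+ik).$$

The linear flow $S(t)$ multiplies $\hat g(\lambda)=\int e^{\lambda\xi}g\,d\xi$ by $e^{t\sigma(\lambda)}$. Abbreviating $P(-\partial)$ to $P$, we have

$$u(t)=S(t)u_0+\int_0^tPS(t-s)f(u(s))\,ds.\tag{8}$$

If $\mu>m(a)$, then (2) gives $\operatorname{Re}\sigma(a+ik)\le\mu-\delta(1+k^2)$. By Plancherel and Cauchy–Schwarz,

$$\|S(t)g\|_a+t^{1/2}\|PS(t)g\|_a+t^{1/4}|S(t)g|_a+t^{3/4}|PS(t)g|_a\le Ce^{(\mu-\delta)t}\|g\|_a.\tag{9}$$

**Lemma 1.** *Let $u$ form $Q$, with $\|u_0\|_a<\infty$. If $\mu\ge0$ and $\mu>m(a)$, then*

$$\|u(t)\|_a\le Ce^{\mu t},\qquad |u(t)|_a\le C(1+t^{-1/4})e^{\mu t}.$$

*Proof.* Given $\epsilon>0$, we have $|f(u)|\le\epsilon|u|$ when $t$ and $\xi$ are both large. Since $u$ is bounded, $\|f(u(s))\|_a\le\epsilon\|u(s)\|_a+C_\epsilon$ for all $s$. By (8) and (9), the finite quantity $M=\sup_{s\le t}e^{-\mu s}\|u(s)\|_a$ satisfies $M\le C'_\epsilon+C\epsilon M$. Taking $\epsilon$ small gives the first bound. Inserting it in (8) gives the second. ∎

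Subtract from (8) the same equation for $Q$, and multiply by $e^{\kappa\xi}$. With

$$V=e^{\kappa\xi}(u-Q),\qquad r=f(u)-f(Q),\qquad h=e^{\kappa\xi}r,$$

the result is

$$V(t)=K_t*V_0+\int_0^tJ_{t-s}*h(s)\,ds,\qquad K_t(\xi)=\frac1{2\pi}\int e^{t\sigma(\kappa+ik)-ik\xi}\,dk.\tag{10}$$

The kernel $J_t$ has the extra factor $P(\kappa+ik)$ in the integrand. The function $V_0$ is bounded, with limits $0$ at $-\infty$ and $-A$ at $+\infty$. This step is the part of the tail that is missing from the data.

Suppose that $|u(s)|_a\le C(1+s^{-1/4})$ for some $a\in(\kappa/2,\kappa)$, and put $\eta=a-\kappa/2$. Since $|f(u)|\le Cu^2$, we get $|h|\le C(1+s^{-1/2})e^{-2\eta|\xi|}$. Also $h(s)\to0$ locally uniformly. Hence

$$|h(\xi,s)|\le\varepsilon(s)e^{-\eta|\xi|},\qquad \varepsilon(s)\le C(1+s^{-1/2}),\qquad \varepsilon(s)\to0.\tag{11}$$

Thus a bound with a little more than half the decay rate of the soliton localizes the nonlinear term.

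*Proof of Theorem 1(a).* The polynomial $[\sigma(b)-\operatorname{Re}\sigma(b+ik)]/k^2$ is positive for $b=\kappa$ and all real $k$. By (2) it has a positive lower bound for large $k$, locally uniformly in $b$. So for $b$ near $\kappa$,

$$\operatorname{Re}\sigma(b+ik)\le\sigma(b)-\delta k^2.\tag{12}$$

Hence $m(a)=\sigma(a)<0$ for $a$ slightly below $\kappa$, and Lemma 1 with $\mu=0$ gives (11).

In (10) replace $ik$ by $\theta+ik$, where $\theta=\pm\theta_0t^{-1/2}$ and $\theta_0\le\eta/2$ is small. Using (12) and $\sigma(\kappa+\theta)\le w\theta+C\theta^2$, we find

$$|K_t(\xi)|+|J_t(\xi)|\le Ct^{-1/2}e^{-\theta_0|\xi-wt|/\sqrt t}\qquad(t\ge1).\tag{13}$$

Therefore $|J_\tau*h(s)|$ is at most $C\varepsilon(s)\tau^{-1/2}e^{-\theta_0|\xi-w\tau|/\sqrt\tau}$ for $\tau\ge1$. By (9) it is at most $C\varepsilon(s)\tau^{-3/4}$ for $\tau\le1$. These kernels are integrable in $\tau$, uniformly in $\xi$, because

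$$|\xi-w\tau|/\sqrt\tau\ge w\left|\sqrt\tau-\sqrt{\max(\xi,0)/w}\right|.$$

For $t\ge T+1$, the time integral in (10) is thus bounded by $C_T(t-T)^{-1/2}+C\sup_{s\ge T}\varepsilon(s)$. Letting $t$ and then $T$ tend to infinity shows that it tends to zero uniformly.

By (12) and dominated convergence, $\sqrt t\,K_t(wt+\sqrt t\,z)$ tends pointwise to the centred Gaussian density of variance $\Omega''(\kappa)$. By (13) it converges in $L^1$ as well, and $\sup|K_t|\to0$. If $\chi_t$ denotes the *erfc* factor in (3), it follows that

$$V(t)=-A(1-\chi_t)+o(1)$$

uniformly. We may replace $A$ here by $e^{\kappa\xi}Q$, because $\chi_t\to1$ on $\xi\le wt/2$ and $e^{\kappa\xi}Q\to A$ on $\xi\ge wt/2$. This is (3). ∎

***Limits of Universality —*** When (12) fails, the kernels may grow exponentially. We avoid the growing modes by testing (10) against band-limited functions.

*Proof of Theorem 1(b).* Suppose that $|u(t)|_\kappa$ is bounded for large $t$, as it is if there is a monotone cutoff. Together with Lemma 1 on a finite time interval, this gives (11).

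Let $n\ge2$ be the least integer with $d:=\Omega^{(n)}(\kappa)/n!\ne0$, and let $\ell=t^{1/n}$. Denote by $F_t(z)$ the value of $A^{-1}e^{\kappa\xi}u$ at $\xi=wt+\ell z$. Let $F\in L^\infty$ be a weak-$*$ limit point of $F_t$.

Take $\psi(z)=\int\varphi(k)e^{ikz}dk$ with $\varphi\in C_c^\infty$. For bounded $g$, Fubini's theorem gives

$$\int\psi\Big(\frac{\xi-wt}\ell\Big)(K_{t-s}*g)(\xi)\,\frac{d\xi}\ell=\int\Psi_{t,s}\Big(\frac{\xi-ws}\ell\Big)g(\xi)\,\frac{d\xi}\ell,$$

where

$$\Psi_{t,s}(z)=\int\varphi(k)\,e^{(t-s)[\sigma(\kappa+ik/\ell)-iwk/\ell]}\,e^{ikz}\,dk.$$

The first exponent is a polynomial in $k$ whose coefficients are bounded for $0\le s\le t$, $t\ge1$. Hence $|\Psi_{t,s}(z)|\le C(1+|z|)^{-2}$, and the same holds with $J$ in place of $K$. The time integral in (10) therefore contributes at most

$$C\int_0^t\varepsilon(s)(1+s/\ell)^{-2}\,\frac{ds}{\ell}\longrightarrow0.$$

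Also $\Psi_{t,0}(z)\to\Psi(z):=\int\varphi(k) e^{d(ik)^n+ikz}dk$. Using the limits of $V_0$ and of $e^{\kappa\xi}Q$, we obtain

$$\int\psi F=\int\psi-\int_0^\infty\Psi.$$

Applied to $\psi'$, this reads $\int\psi'F=\Psi(0)$. So the tempered distribution $-F'$ has Fourier transform $e^{d(ik)^n}$.

If $\Omega''(\kappa)<0$, this transform is $e^{|d|k^2}$, which is not tempered. Hence $|u(t)|_\kappa$ cannot be bounded.

If $\Omega''(\kappa)=0$ and there is a monotone cutoff, then $F$ is monotone. So $-F'$ is a probability measure with characteristic function $1+O(k^3)$. It has zero second moment, which forces $d=0$, a contradiction.

Finally, if $\deg\Omega\le5$, then

$$\operatorname{Re}\Omega(\kappa+ik)-\Omega(\kappa)=-\tfrac12\Omega''(\kappa)k^2+\tfrac1{24}\Omega''''(\kappa)k^4.$$

By (2), $\Omega''''(\kappa)\le0$. So the first hypothesis of (a) implies the second. ∎

To construct solutions we use the weighted setting of Pego and Weinstein [5]. Suppose that $P=\lambda$, that $Q$ vanishes at both ends with $Q'$ bounded, and that $m(\kappa/2)<0$. Let $X$ be the space with norm $\|\cdot\|=\|\cdot\|_{\kappa/2}$, and let

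$$\mathcal Av=\sigma(-\partial)v-\partial(f'(Q)v).$$

By (9) and Duhamel's formula, $\mathcal A$ generates a semigroup on $X$ with $\|e^{t\mathcal A}\partial\|+\|\partial e^{t\mathcal A}\|\le Ct^{-1/2}$ for $t\le1$.

For $t>0$ the operator $\partial S(t)f'(Q)$ is compact, being the product of a Fourier multiplier and a function that both vanish at infinity. Hence $e^{t\mathcal A}-S(t)$ is compact, and the essential growth bound of $e^{t\mathcal A}$ is negative. By [13, Sec. V.3], the spectrum of $\mathcal A$ in the closed right half-plane consists of finitely many eigenvalues of finite multiplicity. Their spectral projection $\Pi$ satisfies

$$\|e^{t\mathcal A}(1-\Pi)\|\le Ce^{-2\gamma t}.\tag{14}$$

The operator $\Pi\partial=(e^{-\mathcal A}\Pi)(e^{\mathcal A}\partial)$ is bounded.

*Proof of Theorem 2.* The soliton satisfies $Q=G*Q^2/2$, where $G$ is the Green's function of $\partial^4-\partial^2+c$. This $G$ is asymptotic to a positive multiple of $e^{-\kappa|\xi|}$. The stable manifold theorem gives $Q=O(e^{-3\kappa|\xi|/4})$, so $e^{\kappa\xi}Q\to A>0$.

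Here $\Omega=\lambda^3-\lambda^5$ and $c=\kappa^2-\kappa^4$, with $\kappa^2<1/2$. Thus $w=2\kappa^2(1-2\kappa^2)>0$, and

$$\operatorname{Re}\sigma(a+ik)=\sigma(a)-a(3-10a^2)k^2-5ak^4.\tag{15}$$

In particular $m(a)<0$ for $0<a\le3\kappa/4$. We have $\Omega''(\kappa)>0$ exactly when $\kappa^2<3/10$, that is, when $c<21/100$. The threshold now follows from Theorem 1.

*Existence.* Cut $Q$ off smoothly at a large distance and call the result $Q+v_*$. Then $\alpha=\|v_*\|+\|v_*\|_{H^2}$ is as small as we like. By density there is a real linear map $E:\operatorname{Ran}\Pi\to C_c^\infty$ with $\Pi E=1$. Put $N(v)=\frac12\min(v^2,\epsilon^2)$, and consider

$$v(t)=e^{t\mathcal A}v_0-\int_0^te^{(t-s)\mathcal A}\partial N(v)\,ds,\qquad v_0=v_*+E\left(\int_0^\infty e^{-s\mathcal A}\Pi\partial N(v)\,ds-\Pi v_*\right).$$

The choice of $v_0$ makes the $\Pi$-component of the first right-hand side equal to $\int_t^\infty e^{(t-s)\mathcal A}\Pi\partial N(v)\,ds$. The map $N$ has Lipschitz constant $\epsilon$ on $X$. By (14), for a fixed small $\epsilon<c$ this is a contraction in the norm $\sup_te^{\gamma t}\|v(t)\|$. Its fixed point satisfies

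$$\|v(t)\|\le C\alpha e^{-\gamma t},\qquad \|v_0\|_{H^2}\le C\alpha,\qquad u_0:=Q+v_0\in C_c^\infty.$$

Equation (4) is globally well posed in $H^2$ [14]. Let $u$ be the solution with data $u_0$. By uniqueness for the integral equation, $u=Q+v$ as long as $|u-Q|\le\epsilon$. The soliton is a critical point of the conserved functional $\frac12\int(u_{xx}^2+u_x^2+cu^2)-\frac16\int u^3$. So during that time

$$\tfrac12\int(v_{\xi\xi}^2+v_\xi^2+cv^2)-\tfrac12\int Qv^2-\tfrac16\int v^3=O(\alpha^2).$$

Since $\int Qv^2\le C\|v\|^2$ and $|v|\le\epsilon<c$, we get $\|v\|_{H^2}\le C\alpha$. For small $\alpha$, continuity then gives $|u-Q|\le\epsilon/2$ for all time. Interpolating between the bounds in $X$ and $H^2$ shows that $u$ forms $Q$.

*Growth.* Let $c>21/100$. By (15), the right side of (5) is $m(\kappa)$, attained at some $k_m>0$. The upper bound in (5) is Lemma 1. For the lower bound define

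$$B_g(\lambda)=\hat u_0(\lambda)+\lambda\int_0^\infty e^{-s\sigma(\lambda)}\hat g(\lambda,s)\,ds.\tag{16}$$

Lemma 1 bounds $\widehat{f(u)}$ on the strip $|\operatorname{Re}\lambda-\kappa|<\kappa/4$, uniformly in time. On the part of the strip where $\operatorname{Re}\sigma>0$, the function $B_{f(u)}$ is therefore holomorphic, and $e^{-t\sigma}\hat u\to B_{f(u)}$ by (8).

Because $\sigma'(\kappa)\ne0$, a single component of this set contains both the real points just above $\kappa$ and the segment $\kappa+ik$, $0<k\le k_m$. For real $\lambda$ near $\kappa$ and large $s$, $\widehat{f(u)}$ has a positive lower bound. So $B_{f(u)}\to\infty$ as $\lambda\downarrow\kappa$, and its zeros in that component are isolated.

Thus for $k$ arbitrarily close to $k_m$, $|\hat u(\kappa+ik,t)|$ grows at the rate $\operatorname{Re}\sigma(\kappa+ik)$. On the other hand,

$$|\hat u(\kappa+ik,t)|\le C+Ct\,|u(t)|_\kappa,$$

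since Lemma 1 with $a=2\kappa$ controls the region $\xi>Ct$. This proves (5). ∎

***Phase Locking —*** From now on the equation is gKdV, under the hypotheses of Theorem 3. We have

$$\operatorname{Re}\sigma(a+ik)=\sigma(a)-3ak^2,\qquad \mathcal A=\partial L,\qquad L=-\partial^2+c-f'(Q_c).$$

The next lemma is the spectral condition of [5]. It is essentially known, and we derive it from the virial identity of Martel and Merle [6].

**Lemma 2.** *The only eigenvalue of $\mathcal A$ in $X$ on the imaginary axis is $0$. Its generalized eigenspace is spanned by $Q_c'$ and $\partial_cQ_c$.*

*Proof.* Write $Q$ for $Q_c$ in this proof. If $\mathcal Av=0$, then $Lv=0$, and decay at $+\infty$ makes $v$ a multiple of $Q'$. We have $\mathcal A\partial_cQ=-Q'$. The Jordan chain stops there, since $\int Q\,\mathcal Av=0$ for all $v$ in the domain, while $\int Q\,\partial_cQ\ne0$.

Suppose that $\mathcal Av=i\omega v$ with $\omega$ real and nonzero. Then $U=Lv$ satisfies $U'=i\omega v$ and $LU'=i\omega U$. The exponents of this ODE at infinity are $ik$, where $k^3+ck=\omega$, and $-ik/2\pm\nu$, where $\nu=(c+3k^2/4)^{1/2}>\kappa$. Since $U\in X$, it is $O(e^{-\nu\xi})$ at $+\infty$ and equals $\alpha e^{ik\xi}+o(1)$ at $-\infty$.

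The ODE conserves $\operatorname{Im}(\overline{U'}U'')+\frac\omega2|U|^2$. Comparing the two ends gives $(k^3+\omega/2)|\alpha|^2=0$. As $k$ and $\omega$ have the same sign, $\alpha=0$.

Hence $U=Qz$, with $z$ decaying exponentially at both ends. Using $LQ'=0$ and integrating by parts,

$$0=\operatorname{Re}\int\frac{Q'}Q\,\overline U\,LU'=\frac32\int(Q'^2-QQ'')\,|z'|^2.$$

The weight is nonnegative by log-concavity, and positive near the crest. There $U$ is a multiple of $Q$, so $i\omega U=LU'=0$. By ODE uniqueness $U\equiv0$, and so $v=0$. ∎

**Lemma 3.** *The limit $x_0$ exists. With $Q=Q_c(\cdot-x_0)$, in the frame $\xi=x-ct$, we have $\|u(t)-Q\|\le Ce^{-\gamma t}$.*

*Proof.* In the frame $x-\rho(t)$, equation (8) holds with $f(u)-(\rho'-c)u$ in place of $f(u)$. The proof of Lemma 1 still applies, and bounds $\|u(\cdot+\rho(t),t)\|_{3\kappa/4}$. With (6), this gives $u(\cdot+\rho(t),t)\to Q_c$ in $X$.

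Let $\Pi_0$ be the spectral projection for the eigenvalue $0$. By Lemma 2 and the implicit function theorem, each $g$ near $Q_c$ in $X$ has a unique speed $\tilde c$ near $c$ and position $y$ near $0$ such that $\Pi_0(g(\cdot+y)-Q_{\tilde c})=0$. Both are Lipschitz in $g$. So for large integers $n$,

$$u(\cdot+\rho_n,n)=Q_{c_n}+v_n,\qquad\Pi_0v_n=0,$$

with $c_n\to c$, $\rho_n-\rho(n)\to0$ and $\|v_n\|\to0$.

For $0\le s\le1$, the function $v(s)=u(\cdot+\rho_n+c_ns,n+s)-Q_{c_n}$ solves

$$v_s=\mathcal Av-\partial(\Gamma v),\qquad \Gamma=c-c_n+\int_0^1f'(Q_{c_n}+\theta v)\,d\theta-f'(Q_c).$$

By (6), $|\Gamma|\le\epsilon_n\to0$ on $\xi\ge-(c-\beta)n/2$. On the remaining half-line $\Gamma v$ is bounded and the weight is exponentially small. Hence $\|\Gamma v\|\le\epsilon_n\|v\|+Ce^{-\gamma n}$. Duhamel's formula gives

$$\|v(s)\|\le C(\|v_n\|+e^{-\gamma n}),\qquad v(1)=e^{\mathcal A}v_n+O(e_n),\qquad e_n:=\epsilon_n\|v_n\|+e^{-\gamma n}.$$

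The function $Q_{c_n}+e^{\mathcal A}v_n$ has speed $c_n$ and position $0$, and its derivative is bounded in $X$. Lipschitz dependence therefore yields

$$|c_{n+1}-c_n|+|\rho_{n+1}-\rho_n-c_n|+\|v_{n+1}-e^{\mathcal A}v_n\|\le Ce_n.\tag{17}$$

By (14) and Lemma 2, $e^{\mathcal A}$ is hyperbolic on $\ker\Pi_0$. Sum the stable part of $v_n$ forward from a large index $n_0$, and the unstable part backward from infinity. After decreasing $\gamma$, we get

$$\|v_n\|\le Ce^{-2\gamma(n-n_0)}+C\sum_{j\ge n_0}e^{-2\gamma|n-j|}e_j.$$

Multiply by $\min(e^{\gamma n},M)$ and take the supremum over $n$. The terms $\epsilon_j\|v_j\|$ are absorbed if $n_0$ is large, uniformly in $M$. Letting $M\to\infty$ gives $\|v_n\|\le Ce^{-\gamma n}$. By (17), $c_n$ and $\rho_n-cn$ converge exponentially. The bound on $v(s)$ covers the intermediate times. ∎

***The Whole Tail —*** With $a=\sqrt{x/3t}$, the inversion kernel $e^{t\sigma(\lambda)-\lambda\xi}$ equals $e^{t\Theta(\lambda)}$, where

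$$\Theta(\lambda)=\lambda^3-3a^2\lambda,\qquad\Theta(a+ik)=-2a^3-3ak^2-ik^3,\qquad 2a^3t=\kappa\xi+\zeta^2.$$

**Lemma 4.** *Suppose that for all $b$ in an interval $I\subset[\kappa/2,\infty)$,*

$$\|e^{b\xi}g(s)\|_{L^1}+\|g(s)\|_b\le Cb^{-1}(1+s^{-1/4})\,e^{(\sigma(b)-\delta b^3)s}.\tag{18}$$

*Fix $\epsilon>0$. Whenever $[(1-\epsilon)a,(1+\epsilon)a]\subset I$, the function $B_g$ of (16) is holomorphic near $a$. Uniformly for such $a$ and $t\ge1$,*

$$S(t)u_0-\int_0^t\partial S(t-s)g(s)\,ds=\frac{e^{-2a^3t}}{\sqrt{12\pi at}}\left[B_g(a)+O(a^{-4}t^{-1})\right].$$

*Proof.* The left side equals $\frac1{2\pi}\int e^{t\Theta(a+ik)}B_{g,t}(a+ik)\,dk$, where $B_{g,t}$ is (16) with the integral stopped at time $t$. We may take $\epsilon$ small.

For $\lambda=b+ik$ in the disc $|\lambda-a|\le\epsilon a$, we then have $3bk^2\le\delta b^3/2$. Also $|\hat u_0(\lambda)|\le C/b$. By (18), $B_g$ is holomorphic and $O(1/a)$ in the disc, and $B_g-B_{g,t}=O(e^{-\gamma a^3t})$ there.

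On $|k|\ge\epsilon a/2$ we use Cauchy–Schwarz in $k$ and the $L^2$ bound in (18). After removing the factor $e^{-2a^3t}$, this range contributes at most

$$Ce^{-\gamma a^3t}\left(1+\int_0^t(t-s)^{-3/4}(1+s^{-1/4})\,ds\right),$$

which is negligible.

What remains is $\frac1{2\pi}\int_{|k|\le\epsilon a/2}e^{-3atk^2-itk^3}B_g(a+ik)\,dk$. Expand

$$e^{-itk^3}=1-itk^3+O(t^2k^6),\qquad B_g(a+ik)=B_g(a)+ikB_g'(a)+O(k^2/a^3).$$

The odd terms integrate to zero, and the even terms give the claim. ∎

*Proof of Theorem 3.* We treat three regions.

*Beyond the cutoff.* Take $g=f(u)$. The left side of (18) is at most $C\|u\|_{b/2}(\|u\|_{b/2}+|u|_{b/2})$. For $b>\kappa$ we have $2\max(0,\sigma(b/2))<\sigma(b)$. The constants in Lemma 1 are locally uniform in the weight and in $\mu$, so (18) holds on compact subintervals of $(\kappa,\infty)$.

For large $b$ put $\alpha=b/2$ and $\mu=\sigma(\alpha)+\alpha^3$. We have

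$$\|\partial S(\tau)g\|_\alpha\le(\alpha+(\alpha\tau)^{-1/2})e^{\sigma(\alpha)\tau}\|g\|_\alpha,\qquad\int_0^\infty(\alpha+(\alpha\tau)^{-1/2})e^{-\alpha^3\tau}d\tau\le\frac3{\alpha^2}.$$

The bounds into $|\cdot|_\alpha$ cost an extra factor $C(\alpha\tau)^{-1/4}$. So the proof of Lemma 1 works with just $|f(u)|\le C|u|$, and its constant is $C\|u_0\|_\alpha\le C\alpha^{-1/2}$. Since $2\mu=\sigma(b)-b^3/2$, (18) holds on every closed half-line in $(\kappa,\infty)$.

By (8), $B=B_{f(u)}$. Lemma 4 gives, for any fixed $\delta_0>0$,

$$u=\frac{e^{-2a^3t}}{\sqrt{12\pi at}}\left[B(a)+O(a^{-4}t^{-1})\right]\qquad(a\ge\kappa+\delta_0).\tag{19}$$

In this range (19) is equivalent to (7), because $\operatorname{erfc}\zeta=e^{-\zeta^2}(\sqrt\pi\,\zeta)^{-1}(1+O(\zeta^{-2}))$.

*Near the cutoff.* Write

$$u=Q-S(t)Q+\left[S(t)u_0-\int_0^t\partial S(t-s)r(s)\,ds\right].\tag{20}$$

We have $|r|\le C(|u|+Q)|u-Q|$. Put the weight $e^{\kappa\xi/2}$ on $u-Q$, and the remaining weight on the other factor. For $|b-\kappa|\le\kappa/4$, Lemmas 1 and 3 then bound the left side of (18), with $g=r$, by $C(1+s^{-1/4})e^{-\gamma s}$. So (18) holds for $|b-\kappa|\le2\delta_0$ if $\delta_0$ is small. Lemma 4 evaluates the bracket in (20) for $|a-\kappa|\le\delta_0$.

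The soliton equation gives $-\hat Q=\widehat{f(Q)}/(\lambda^2-c)$. This continues $-\hat Q$ to $0<\operatorname{Re}\lambda<2\kappa$, with a single simple pole at $\kappa$, of residue $A$. Comparison with (16) gives $B=B_r-\hat Q$, which is the stated continuation of $B$.

To evaluate

$$-S(t)Q=-\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\kappa/2}\hat Q\,e^{t\Theta}\,d\lambda,$$

we use van der Waerden's method for a saddle near a pole [15]. Let $q(\lambda)=(\lambda-a)\sqrt{\lambda+2a}$, so that $\Theta=-2a^3+q^2$ and $q(\kappa)=-\zeta/\sqrt t$. Since $\operatorname{Re}q'>0$ in the right half-plane, $q$ is injective there. Write

$$-\hat Q=\frac{Aq'}{q-q(\kappa)}+H.$$

The function $H$ is holomorphic and bounded on $\kappa/2\le\operatorname{Re}\lambda\le3\kappa/2$, uniformly in $a$.

For the first term, move the contour to the steepest descent curve through $a$, collecting the residue if $a>\kappa$. On that curve $q$ runs over the imaginary axis, and the result is exactly $Ae^{-\kappa\xi}(\frac12\operatorname{erfc}\zeta-1)$.

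For $H$, move the contour to $\operatorname{Re}\lambda=a$ and expand as in Lemma 4. The result is $e^{-2a^3t}(12\pi at)^{-1/2}[H(a)+O(1/t)]$.

Now $H(a)+B_r(a)=AD(a)$. Also $Q-Ae^{-\kappa\xi}=O(e^{-3\kappa\xi/2})$, which is negligible for small $\delta_0$, because $\xi\ge ct$ and $\zeta^2\le4\kappa\delta_0^2t$. Adding the terms of (20) gives (7).

*Behind the cutoff.* Let $b=\kappa-\delta_0$. Equations (20) and (18) give $|u-Q|_b\le Ce^{\sigma(b)t}$ for $t\ge1$. For $0\le\xi\le(3b^2-c)t$, it follows that

$$e^{\kappa\xi}|u-Q|\le Ce^{-(\kappa-b)^2(\kappa+2b)t}.$$

Since $e^{\kappa\xi}Q$ has a positive lower bound on $\xi\ge0$, the proof is complete. ∎

Formula (7) fixes the position of the cutoff. Setting $u/Q=\frac12$ forces $\zeta=O(t^{-1/2})$, and expansion then gives

$$x=3ct+D(\kappa)+O(1/t).$$

It also gives the range of the pure Gaussian. For $0\le y=x-3ct=o(t)$ we have $u/Q\sim\frac12\operatorname{erfc}\zeta$, with

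$$\zeta^2=\frac{y^2}{12\kappa t}-\frac{y^3}{216\kappa^3t^2}+O\!\left(\frac{y^4}{t^3}\right).$$

Within this range, the *erfc* law of [3] has vanishing relative error exactly when $y=o(t^{2/3})$, the scale predicted there.

***Soliton Individuality —*** Hypothesis (6) is a known theorem in two settings.

1. Let $f=u^p$ with $p=2,3,4$. Let $u_0$ be sufficiently close in $H^1$ to a sum of $N\ge1$ widely separated solitons, whose speeds increase from left to right. By [7, Theorem 1], $u$ stays bounded in $H^1$ and approaches a sum of $N$ solitons in $L^2(x>c_1t/10)$, where $c_1$ is the smallest initial speed. The velocities of their centres converge to their distinct limiting speeds. Interpolation gives (6) for the fastest one.

2. For KdV, let $u_0$ be smooth and compactly supported, of any size, and let it produce at least one soliton. By [4, Corollary 4.5], $u$ approaches a sum of solitons with distinct speeds, uniformly on $x\ge\beta t$ for each $\beta>0$. Again (6) follows.

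If such data vanish on a right half-line, Theorem 3 applies after a translation, with no further assumption. Since $D$ is bounded,

$$\sup_{x\ge ct}\left|\frac{u(x,t)}{Q(x-ct)}-\tfrac12\operatorname{erfc}\zeta\right|\le Ct^{-1/2}.$$

So the tail of a slower soliton never rises above the profile of the leading one, at any distance ahead of it. This proves the individuality proposed in [3] for the leading soliton, including in the non-integrable case $p=4$. By contrast, (5) shows that ahead of a Kawahara soliton with $21/100<c<1/4$, the field exceeds the soliton's own tail by an exponentially growing factor.

***Connection to Inverse Scattering —*** Take $f=3u^2$ and smooth compactly supported data. The operator $\mathcal H=-\partial_x^2-u$ has constant spectrum, with lowest eigenvalue $-\kappa^2/4$. Its right reflection coefficient evolves as $\mathcal R(k)e^{8ik^3t}$.

Since $u(t)$ decays faster than any exponential on the right, the Lippmann–Schwinger formula for this coefficient continues to the upper half-plane. At $k=i\lambda/2$, with $\lambda>\kappa$, it reads

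$$\lambda\,\mathcal R(i\lambda/2)\,e^{\lambda^3t}=\int e^{\lambda x}u\,dx+\left\langle e^{\lambda x/2}u,\ (\mathcal H+\lambda^2/4)^{-1}e^{\lambda x/2}u\right\rangle.$$

The resolvent has norm $4/(\lambda^2-\kappa^2)$. By Lemma 1, $\int e^{\lambda x}u^2dx=o(e^{\lambda^3t})$. Dividing by $e^{\lambda^3t}$ and letting $t\to\infty$ gives

$$B(\lambda)=\lambda\,\mathcal R(i\lambda/2).$$

So for KdV, (19) is the far-field formula of [3], now with an error bound for the nonlinear solution. For other $f$, the function $B$ plays the part of the reflection coefficient. Its pole gives the speed of the leading soliton, its residue gives the phase, and its next Laurent coefficient gives the position of the cutoff.

To conclude, the Gaussian cutoff holds for the full nonlinear equation, and it is governed by the dispersion relation at the decay rate of the wave. Up to fifth order, the sign of $\Omega''(\kappa)$ decides whether it occurs. At higher order we have not decided the case where $\Omega''(\kappa)>0$ but $\operatorname{Re}\Omega(\kappa+ik)\ge\Omega(\kappa)$ for some $k\ne0$. Oscillatory tails also lie outside our hypotheses.

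---

[1] D. A. Kessler, Z. Ner and L. M. Sander, Phys. Rev. E **58**, 107 (1998).

[2] U. Ebert and W. van Saarloos, Physica D **146**, 1 (2000); W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[3] D. A. Kessler and J. Schiff, *The Universal Gaussian in Soliton Tails*, arXiv:patt-sol/9803003.

[4] K. Grunert and G. Teschl, Math. Phys. Anal. Geom. **12**, 287 (2009).

[5] R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994).

[6] Y. Martel and F. Merle, Math. Ann. **341**, 391 (2008); see also Y. Martel, SIAM J. Math. Anal. **38**, 759 (2006).

[7] Y. Martel, F. Merle and T.-P. Tsai, Commun. Math. Phys. **231**, 347 (2002).

[8] T. Kato, Adv. Math. Suppl. Stud. **8**, 93 (1983).

[9] P. Isaza, F. Linares and G. Ponce, Commun. Math. Phys. **324**, 129 (2013); R. Côte and X. Friederich, arXiv:2203.16919.

[10] É. Brunet, *Ahead of the Fisher-KPP front*, arXiv:2302.09968.

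[11] C. J. Amick and J. F. Toland, Eur. J. Appl. Math. **3**, 97 (1992).

[12] G. T. Dee and W. van Saarloos, Phys. Rev. Lett. **60**, 2641 (1988).

[13] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000).

[14] S. Cui and S. Tao, J. Math. Anal. Appl. **304**, 683 (2005).

[15] B. L. van der Waerden, Appl. Sci. Res. B **2**, 33 (1951).
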